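\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\bar G}
\newcommand{\bF}{\bar F}

\title{Heavy-traffic asymptotics for retrial queues with general service and retrial times, uniformly in the number of servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The retrial queue, in which blocked customers leave and try again later, is one of the oldest models of teletraffic theory. Its heavy-traffic behavior is classical for exponential retrial times and a fixed number of servers. For other retrial laws it has, to our knowledge, remained open even with one server. We study the M/G/$N$/$N$ retrial queue with load $\rho$ in the whole range $\sqrt N(1-\rho)\to0$, where $N$ may stay bounded or grow. The service and retrial laws are general, subject to regularity conditions that hold for all phase-type and lognormal laws. We prove that the stationary number of blocked customers, multiplied by $1-\rho$, converges as a process to a Bessel process with negative drift. Its limit law is $\mathrm{Gamma}(1+2/(\theta m_2),\,2/m_2)$, where service times have mean $1$ and second moment $m_2$, and $1/\theta$ is the mean retrial time. Thus the limit depends on the retrial law only through its mean, and does not depend on the number of servers. We also obtain a formula for the mean with an error bound uniform in $N$, and the asymptotics of the blocking probability.

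\medskip\noindent\emph{Keywords and phrases.} Retrial queue, insensitivity, diffusion limit, steady state analysis, averaging principle.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation.}
Consider $N$ identical servers with no waiting room. Customers arrive as a Poisson process and take a free server if there is one. A customer who finds none joins the \emph{orbit}, tries again after a random time, and keeps trying until served. The model goes back to Wilkinson~\cite{W56} and Cohen~\cite{C57}. It describes redialing in call centers, and requests that time out and are resent in computer systems.

Nearly all of the theory assumes exponential retrial times. The orbit is then described by its size, and it generates attempts at a rate proportional to that size. For any other law, each customer in orbit carries a clock. These clocks are not independent, since customers enter and leave the orbit at times determined by the servers. No exact solution is known in this generality, even for $N=1$. Non-exponential service at several servers adds a second family of clocks.

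A retrial system loses capacity because a server may be idle while customers are in orbit. A parallel system under the Join-the-Shortest-Queue (JSQ) policy has the same defect. For Markovian JSQ in the super-Halfin--Whitt regime, Zhao, Banerjee and Mukherjee~\cite{ZBM} found its exact cost. The number of idle servers is negligible in size and equilibrates quickly, at a level inversely proportional to the backlog. Its time integral is not negligible, and it turns the usual reflected Brownian limit into a Bessel process. This suggests the following question: \emph{does the same mechanism govern retrial queues, and if so, which features of the service law, the retrial law and the system size survive in heavy traffic?} We show that it does, and that only two moments of the service law and one moment of the retrial law survive.

\subsection{Literature review.}
General accounts of retrial queues are~\cite{F90,FT97,AG08}. For one server and exponential retrials, the stationary transform was found by Keilson, Cozzolino and Young~\cite{KCY68}. Gamma limits in heavy traffic, for exponential retrials and fixed $N$, go back to Falin; see~\cite{F90,FT97}. They concern a single server with general service, and Markovian multi-server models. Sakurai and Phung-Duc~\cite{SP16} extended the single-server limit to two-way communication.

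For non-exponential retrials, stability was proved in the phase-type case by He, Li and Zhao~\cite{HLZ00}, and a fluid limit was obtained by Kang~\cite{K15}. Stationary performance has been studied through approximations. Yang, Posner, Templeton and Li~\cite{YPTL94} treat the clocks in orbit as independent and in equilibrium; see also~\cite{DA99,SM11}. The exact results of~\cite{GC99} concern a different model, in which only one customer in orbit may retry. For many servers, Avram, Janssen and van Leeuwaarden~\cite{AJL13} analyzed Cohen's fixed-point equation for slow retrials in the Halfin--Whitt regime. A recent mean-field analysis of retrials in loss systems is~\cite{CJPB26}.

We know of no earlier heavy-traffic limit theorem for the stationary orbit with non-exponential retrials, or with non-exponential service at a growing number of servers. Table~\ref{tab} summarizes the comparison.

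\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l|l}
Servers & Service & Retrials & Result & References\\\hline
$1$ & general & exponential & Gamma limit & \cite{F90,FT97}\\
fixed & exponential & exponential & Gamma limit & \cite{F90,FT97}\\
fixed & various & non-exponential & approximations & \cite{YPTL94,DA99,SM11}\\
Halfin--Whitt & exponential & slow & Cohen's equation & \cite{AJL13}\\
$N=o((1-\rho)^{-2})$ & general & general & Bessel and Gamma limits & this paper
\end{tabular}
\caption{Stationary behavior of retrial queues. The last row is under Assumption~\ref{ass}.}\label{tab}
\end{table}

The averaging of idleness that we take from~\cite{ZBM} has a predecessor in the work of Gupta and Walton~\cite{GW19} on JSQ with non-degenerate slowdown. Bessel limits also arise from switchover times in polling systems~\cite{CPR98}. Convolution equations for many-server queues are standard; see Reed~\cite{R09} and Kaspi and Ramanan~\cite{KR11}. So is the use of quadratic test functions in steady state; see~\cite{ES12}.

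\subsection{Our contributions.}
Let $Q$ be the orbit size, $I$ the number of idle servers, and $\eps=1-\rho$.

\paragraph{(a) Process-level and steady-state limits.}
Theorems~\ref{thm:process} and~\ref{thm:steady} identify the limit of $\eps Q$ whenever $\eps\sqrt N\to0$. This range includes conventional heavy traffic, the non-degenerate slowdown regime and the super-Halfin--Whitt regime. We follow the plan of~\cite{ZBM}: write the backlog as a martingale plus the integral of $I$, and average $I$ with the backlog held fixed. Here $I$ rises at a rate close to $N$ and, when positive, falls at a rate close to $N+\theta Q$. Its local mean should therefore be $N/(\theta Q)$. In~\cite{ZBM} such a statement is proved by comparing excursions with M/M/1 queues. We prove it in the product form $IQ\approx N/\theta$ (Proposition~\ref{prop:idle}), which has no singularity at $Q=0$.

\paragraph{(b) Steady-state bounds that are uniform in $N$.}
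The two rates above are not functions of $(I,Q)$, and most of the work lies in controlling them. We show that the retrial rate stays close to $\theta Q$ as long as $Q$ has small increments (Lemma~\ref{lem:retrial}). We then show that $I$ and the service completion rate fluctuate by $O(\sqrt N)$ in $L^4$ (Proposition~\ref{prop:L4}). The danger here is feedback: a burst of idleness causes a burst of service starts, and hence later bursts of completions and idleness. We exclude this by combining a one-sided convolution inequality with an approximate form of the Choquet--Deny theorem. These bounds give the formula for the mean in Theorem~\ref{thm:mean}.

\subsection{Notation and organization.}
We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm. The symbol $\cO_p(a)$ denotes a process $U$ with $\sup_t\|U(t)\|_p\le Ca$. Unless we say otherwise, constants $C$ depend only on the service and retrial laws. The law $\mathrm{Gamma}(a,b)$ has density proportional to $x^{a-1}e^{-bx}$. For a counting process $K$, the number of points in $(s,t]$ is $K(s,t]$.

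Kernels live on $[0,\infty)$, and a function is identified with the measure of which it is the density. The unit mass at $s$ is $\delta_s$, and $|k|$ is the variation of a signed measure $k$. We put
\[
k*U(t)=\int U(t-s)\,k(ds),\qquad \phi*dU(t)=\int_{(-\infty,t]}\phi(t-s)\,dU(s).
\]
Suppose $\phi$ is integrable, right-continuous and of bounded variation. Its Stieltjes measure $d\phi$ includes an atom $\phi(0)$ at $0$, and so has total mass zero. Integration by parts gives $\phi*dU=d\phi*U$ when $U$ and its variation over unit intervals have bounded means on left half-lines.

Section~\ref{sec:main} states the results. Section~\ref{sec:path} derives the sample-path relations, and Section~\ref{sec:steady} proves the steady-state bounds. Sections~\ref{sec:process} and~\ref{sec:idle} prove the process-level limit. Two facts about convolutions are collected in the appendix.

\section{Model description and main results}\label{sec:main}
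There are $N\ge1$ servers. Customers arrive as a Poisson process of rate $\lambda=N(1-\eps)$, where $\eps\in(0,1)$. Service times have law $G$, with mean $1$ and second moment $m_2$. After each blocked attempt, first or repeated, the customer draws a retrial time from a law $F$ with mean $1/\theta$. All these variables are independent. Write $\bG=1-G$ and $\bF=1-F$.

\begin{assumption}\label{ass}
The laws $G$ and $F$ have right-continuous densities $g$ and $f$ of bounded variation. Their hazard rates $h_G=g/\bG$ and $h_F=f/\bF$ are bounded by a constant $H$. The law $G$ has a finite third moment, $F$ has a finite second moment, and $\int s\,|df|(s)<\infty$.
\end{assumption}

This assumption is in force throughout. It holds for phase-type laws, lognormal laws, gamma laws of shape at least one, and Pareto laws with the stated moments.

\begin{prop}\label{prop:stable}
For every $N$ and $\eps$, the times between successive returns to the empty state have finite mean. The system has a stationary version, in which $\E Q<\infty$.
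\end{prop}

All results below concern this version. The parameter that measures the distance from the Halfin--Whitt regime is
\[
\omega=\eps\sqrt N .
\]
Limits are taken along an arbitrary sequence of pairs $(N,\eps)$ with $\omega\to0$, while $G$ and $F$ stay fixed.

\begin{theorem}\label{thm:process}
As $\omega\to0$, the process $(\eps Q(t/\omega^2))_{t\ge0}$ converges weakly, uniformly on compact intervals, to $X=\sqrt Z$. Here $Z$ is the stationary nonnegative solution of
\begin{equation}\label{eq:Z}
dZ=\Big(m_2+\frac2\theta-2\sqrt Z\Big)dt+2\sqrt{m_2Z}\,dW,
\end{equation}
and $W$ is a standard Brownian motion.
\end{theorem}

The limit is a Bessel process with negative drift, as the next proposition makes precise. Both results are proved in Section~\ref{sec:process}.

\begin{prop}\label{prop:sde}
Uniqueness in law holds for~\eqref{eq:Z}. The process $X=\sqrt Z$ satisfies
\[
dX=\Big(\frac1{\theta X}-1\Big)dt+\sqrt{m_2}\,dW,
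\]
and its unique stationary law is $\pi=\mathrm{Gamma}\big(1+\frac2{\theta m_2},\frac2{m_2}\big)$, which has mean $\frac{m_2}2+\frac1\theta$.
\end{prop}

The following bounds are not asymptotic, and they also cover the Halfin--Whitt regime. They are proved in Section~\ref{sec:steady}.

\begin{theorem}\label{thm:mean}
There is a constant $C$ such that, for all $N$ and $\eps$ with $\omega\le1$,
\begin{enumerate}[\normalfont(i)]
\item $\E I=N\eps$ and $\E I^4\le CN^2$;
\item $\big|\eps\,\E Q-\big(\frac{m_2}2+\frac1\theta\big)\big|\le C\omega^{1/6}$.
\end{enumerate}
\end{theorem}

Together these results give the steady-state limit.

\begin{theorem}\label{thm:steady}
As $\omega\to0$, the variables $\eps Q(0)$ converge in distribution to $\pi$ and are uniformly integrable.
\end{theorem}

By Little's law, the mean time that a customer spends in orbit is therefore asymptotic to $(m_2/2+1/\theta)/(N\eps)$. The probability $p=\PP(I=0)$ that a first attempt is blocked does depend on the regime. The following corollary is proved in Section~\ref{sec:idle}.

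\begin{corollary}\label{cor:block}
Let $\omega\to0$. If $N\eps\to\beta\in[0,\infty)$, then $p\to\int\frac{\theta x}{\beta+\theta x}\,\pi(dx)$. If $N\eps\to\infty$, then $N\eps\,p\to1+\theta m_2/2$.
\end{corollary}

\begin{remark}[Contrast with a waiting room]
In the ordinary M/G/$N$ queue with $N$ fixed, the heavy-traffic limit of the scaled queue is exponential with mean $m_2/2$. The law $\pi$ is that of this exponential variable plus an independent Gamma variable of mean $1/\theta$. The second summand is the cost of retrials. For exponential service and $\theta=1$ we get $\mathrm{Gamma}(2,1)$, which is the law found for JSQ in~\cite{ZBM} under the present normalization.
\end{remark}

\begin{remark}
We do not treat laws without densities, such as constant retrial times. For $N=1$ and exponential retrials, the classical theorem asks less of $G$ than Assumption~\ref{ass} does. When $\omega$ tends to a positive constant we obtain bounds but no limit theorem. The exponent $1/6$ is not claimed to be sharp.
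\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:steady}]
Convergence in distribution is Theorem~\ref{thm:process} at $t=0$, combined with Proposition~\ref{prop:sde}. By Theorem~\ref{thm:mean}(ii), the means converge to the mean of $\pi$. For nonnegative variables, these two facts imply uniform integrability.
\end{proof}

\section{Sample-path analysis of the pre-limit process.}\label{sec:path}
In this section the system is defined on the whole time axis, in either of two versions. In the first it is stationary with $\E Q<\infty$. In the second it is empty, and receives no arrivals, until time $0$.

\subsection{Convolution equations.}
Let $A$, $K$, $D$, $B$ and $R$ count arrivals, service starts, service completions, blocked attempts and retrials, respectively. A blocked retrial is counted by both $B$ and $R$. Then
\begin{equation}\label{eq:flow}
dQ=dA-dK=dB-dR,\qquad dI=dD-dK .
\end{equation}
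Consider the natural filtration, which records the elapsed service and retrial times but not the remaining ones. In it, $D$ and $R$ have intensities
\[
\mu(t)=\sum_{\text{busy servers}}h_G(\text{elapsed time})\le HN,\qquad
r(t)=\sum_{\text{orbit}}h_F(\text{elapsed time})\le HQ(t).
\]
The intensities of $K$ and $B$ are $(\lambda+r)\one_{\{I>0\}}$ and $(\lambda+r)\one_{\{I=0\}}$. Let $M_A$, $M_D$ and $M_R$ be the compensated processes, and put $y=\mu-\lambda$. The process $D$ is dominated by a Poisson process of rate $HN$, and $K(t,t+s]\le N+D(t,t+s]$. Hence
\begin{equation}\label{eq:counts}
\|(A+K+D)(t,t+s]\|_2\le CN(1+s).
\end{equation}

Let $S_s$ be the length of a service that starts at time $s$. Summing over service starts and over blocked attempts gives
\begin{align}
N-I&=\bG*dK+\Xi_1, & \mu&=g*dK+\Xi_2,\label{eq:convG}\\
Q&=\bF*dB+\Xi_3, & r&=f*dB+\Xi_4.\label{eq:convF}
\end{align}
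Here
\[
\Xi_1(t)=\sum_{\text{starts }s\le t}\big(\one_{\{S_s>t-s\}}-\bG(t-s)\big),
\]
and $\Xi_2(t)$ is the same sum with weights $h_G(t-s)$. The terms $\Xi_3$ and $\Xi_4$ are the analogous sums over blocked attempts, formed with the retrial times, $\bF$ and $h_F$. Each duration is independent of all earlier events and of all durations drawn before it. So, for fixed $t$, each $\Xi_i(t)$ is the terminal value of a martingale.

\begin{lemma}\label{lem:noise}
The processes $\Xi_1$ and $\Xi_2$ are $\cO_4(\sqrt N)$. So is $\phi*dM$, if $M$ is a martingale whose jumps are bounded by $1$ and occur only at points of $A+K+D$, and $|\phi|$ is bounded by a fixed nonincreasing integrable function that is finite at $0$. Here $M$ is assumed to have finite variation on compact intervals.
\end{lemma}
\begin{proof}
The Burkholder--Davis--Gundy (BDG) inequality gives $\|\phi*dM(t)\|_4^2\le C\|\phi^2*d[M](t)\|_2$. Splitting the integral into unit intervals and using~\eqref{eq:counts} bounds the right side by $CN$. The squared summands of $\Xi_1(t)$ and $\Xi_2(t)$ are at most $C(\one_{\{S_s>t-s\}}+\bG(t-s))$. They add up to at most $C(N+\bG*dK(t))$, whose $L^2$ norm is at most $CN$. Apply BDG again.
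\end{proof}

In particular, the lemma applies to $\phi=\bG$ and to $\phi=g\le H\bG$.

\subsection{The retrial rate follows the orbit size.}
The next lemma replaces the identity $r=\theta Q$ of the exponential case. The error has a part proportional to $Q$ and a part bounded in $L^2$. This form lets us multiply by $I$ without knowing higher moments of $Q$.

\begin{lemma}\label{lem:retrial}
Suppose that $\|Q(t)-Q(t-s)\|_2\le\Delta(1+s)$ for all $t$ and all $s\ge0$. Then, for every $\eta\in(0,1]$,
\[
|r-\theta Q|\le\eta Q+\cO_2(\Delta+1/\eta).
\]
\end{lemma}
\begin{proof}
Substitute $dB=r\,dt+dM_R+dQ$ in~\eqref{eq:convF}. Since $d\bF=\delta_0-f$, we obtain
\[
\bF*r=f*Q-\bF*dM_R-\Xi_3,\qquad r-f*r=df*Q+f*dM_R+\Xi_4 .
\]
Add $\theta$ times the first equation to the second:
\[
(\delta_0-f+\theta\bF)*r=(df+\theta f)*Q+\Xi,\qquad \Xi:=\Xi_4-\theta\Xi_3+(f-\theta\bF)*dM_R .
\]
Let $\nu_F$ be the inverse of $\delta_0-f+\theta\bF$ given by Lemma~\ref{lem:wiener}. The measure $k_F=\nu_F*(df+\theta f)$ has total mass $\theta$, and $|k_F|$ has a finite first moment. Therefore
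\begin{equation}\label{eq:rQ}
r(t)-\theta Q(t)=\int\big(Q(t-s)-Q(t)\big)k_F(ds)+\nu_F*\Xi(t),
\end{equation}
and the integral is $\cO_2(\Delta)$.

It remains to bound $\Xi$. Let $b=1+H+\theta$ and $0<\gamma\le1/(4b^2)$. The summand of $\Xi_3(t)$ or $\Xi_4(t)$ drawn at time $s$ is bounded by $b$ and has conditional variance at most $b^2\bF(t-s)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the exponential supermartingale and Fatou's lemma give
\[
\E\exp\big(\pm\gamma\Xi_i(t)-b^2\gamma^2\,\bF*dB(t)\big)\le1,\qquad i=3,4 .
\]
Thus the positive part of $\gamma|\Xi_i|-b^2\gamma^2\bF*dB$ exceeds $x$ with probability at most $2e^{-x}$. It follows that
\[
|\Xi_3|+|\Xi_4|\le2b^2\gamma\,\bF*dB+\cO_2(1/\gamma).
\]
As $\bF*dB\le Q+|\Xi_3|$ and $2b^2\gamma\le1/2$, this gives $|\Xi_3|+|\Xi_4|\le4b^2\gamma Q+\cO_2(1/\gamma)$. Next, $|f-\theta\bF|\le b\bF$, so the exponential supermartingale of $R$ gives in the same way
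\[
|(f-\theta\bF)*dM_R|\le b^2\gamma\,\bF*r+\cO_2(1/\gamma).
\]
Using $r\le HQ$, we conclude that $|\nu_F*\Xi|\le C\gamma\,k*Q+\cO_2(1/\gamma)$, where $k=|\nu_F|*(\delta_0+\bF)$. The measure $k$ has finite mass and first moment, so $k*Q\le CQ+\cO_2(\Delta)$. Take $\gamma$ to be a sufficiently small constant multiple of $\eta$ and substitute in~\eqref{eq:rQ}.
\end{proof}

\subsection{Two martingale representations.}
Let $\psi(i)=i(i+1)/2$. A completion raises $\psi(I)$ by $I+1$, and a start lowers it by $I$. Hence, for $t\ge0$,
\begin{equation}\label{eq:psi}
\psi(I(t))-\psi(I(0))=\int_0^t(\mu+Iy-Ir)\,ds+M_\psi(t),
\end{equation}
where $M_\psi$ is a martingale with $d\langle M_\psi\rangle=\big((I+1)^2\mu+I^2(\lambda+r)\big)dt$.

Let $V$ be the sum of $Q$ and the remaining service times of the busy servers. Let $(\mathcal G_t)$ be the natural filtration, enlarged so that each service time is revealed when the service starts. Then
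\begin{equation}\label{eq:V}
dV=(I-N\eps)\,dt+dM,\qquad M(t)=A(0,t]-\lambda t+\sum_{\text{starts }s\in(0,t]}(S_s-1).
\end{equation}
The process $M$ is a $(\mathcal G_t)$-martingale, with
\begin{equation}\label{eq:bracket}
\langle M\rangle(t)=\lambda t+(m_2-1)\int_0^t(\lambda+r)\one_{\{I>0\}}\,ds .
\end{equation}
Finally, let $S\sim G$ and $\Gamma(a)=\E(S-a)^+$, so that $\int\Gamma=m_2/2$. As in~\eqref{eq:convG},
\begin{equation}\label{eq:res}
V-Q=\Gamma*dK+\Xi_5,\qquad \Xi_5(t)=\sum_{\text{starts }s\le t}\big((S_s-(t-s))^+-\Gamma(t-s)\big).
\end{equation}

\section{Steady state analysis.}\label{sec:steady}
As in~\cite{ZBM}, we obtain the stationary regime from a regenerative structure. In our model the empty state serves as the regeneration point.

\subsection{Renewal times.}
\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Start the system empty. In this proof constants may depend on $N$ and $\eps$. By~\eqref{eq:counts}, Lemma~\ref{lem:retrial} applies with a finite $\Delta$ and gives $\theta Q/2\le r+\cO_2(1)$. Since $I$ and $\mu$ are bounded, \eqref{eq:psi} gives $\E\int_0^tIr\,ds\le C(1+t)$. Hence $\E\int_0^tIQ\,ds\le C(1+t)$. By~\eqref{eq:res} and~\eqref{eq:counts}, $\E(V-Q)$ is bounded, so the same estimate holds with $V$ in place of $Q$. It\^o's formula for $V^2$ now yields
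\[
2N\eps\,\E\int_0^tV\,ds\le2\,\E\int_0^tIV\,ds+\lambda m_2t\le C(1+t).
\]

Let $\Lambda$ be the sum of $V$ and the remaining retrial times of the customers in orbit. A retrial time of length $x$ contributes at most $x^2/2$ to $\int\Lambda\,ds$. Also $\E B(0,t]\le\lambda t+H\,\E\int_0^tQ\,ds$. So there is a constant $c_0$ with $\E\int_0^t\Lambda\,ds\le c_0t$ for $t\ge1$. Thus the average of $\PP(\Lambda(s)\le2c_0)$ over $s\in[0,t]$ is at least $1/2$.

Choose $0<a_1<a_2$ with $a_2\ge2c_0$, $G(a_2)>0$ and $F(a_2)>F(a_1)$. Put $L=2c_0(1+2a_2)$. Given a state at time $s$ with $\Lambda(s)\le2c_0$, consider the following event:
\begin{itemize}
\item there is no arrival in $(s,s+L]$;
\item every customer in orbit will need a service time of at most $a_2$;
\item the next $\lceil L/a_1\rceil+1$ retrial times of each of these customers lie in $[a_1,a_2]$.
\end{itemize}
Its probability is at least a constant $c>0$, because the orbit has at most $2c_0$ customers. On this event, the time in $(s,s+L]$ during which some server is busy is at most $2c_0(1+a_2)$. There are at most $2c_0$ stretches in which all servers are idle and the orbit is nonempty, and each lasts at most $a_2$. So the system is empty at time $s+L$.

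The expected time spent empty during $[0,t]$ therefore grows linearly in $t$. Each regeneration cycle contains one empty period, of mean $1/\lambda$. By the elementary renewal theorem, the cycles have finite mean. The stationary version exists by~\cite[Chapter VI]{A03}, and its law at a fixed time is the limit of the time averages. Truncation and monotone convergence give $\E Q\le c_0$.
\end{proof}

From now on the system is stationary and $\omega\le1$, so that $N\eps\le\sqrt N$. By~\eqref{eq:flow}, $K$ and $D$ have mean rate $\lambda$. Taking expectations in~\eqref{eq:convG} and~\eqref{eq:convF} gives
\begin{equation}\label{eq:means}
\E I=N\eps,\qquad \E y=0,\qquad \E B(0,1]=\theta\,\E Q .
\end{equation}

\subsection{Fluctuations of the idleness process.}
The aim of this subsection is the following estimate.

\begin{prop}\label{prop:L4}
$\|I\|_4+\|y\|_4\le C\sqrt N$.
\end{prop}

The proof uses two lemmas. The first says that the completion rate can deviate from $\lambda$ by much more than $\sqrt N$ only as a result of idleness.

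\begin{lemma}\label{lem:linear}
There is a finite signed measure $k_G$, depending only on $G$, such that $y=-k_G*I+\cO_4(\sqrt N)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:flow},
\begin{equation}\label{eq:dK}
dK=\lambda\,dt+y\,dt+dM_D-dI .
\end{equation}
Substitute this in~\eqref{eq:convG}, and use Lemma~\ref{lem:noise} and $d\bG=\delta_0-g$. We get
\[
\bG*y=N\eps-g*I+\cO_4(\sqrt N),\qquad y-g*y=-dg*I+\cO_4(\sqrt N).
\]
Adding gives $(\delta_0-g+\bG)*y=-(dg+g)*I+\cO_4(\sqrt N)$. Convolve with the inverse $\nu_G$ from Lemma~\ref{lem:wiener}, and put $k_G=\nu_G*(dg+g)$.
\end{proof}

The second lemma goes in the other direction. When many servers are idle, services start at rate at least $\lambda$. When few are idle, starts essentially keep pace with completions. So a shortfall of starts can only be inherited from an earlier shortfall. To state this, put
\[
w=(\lambda-\mu)^+\,\one_{\{I<\sqrt N\}} .
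\]

\begin{lemma}\label{lem:onesided}
$w\le g*w+\cO_4(\sqrt N)$ and $I\le\bG*w+\cO_4(\sqrt N)$.
\end{lemma}
\begin{proof}
Let $c(i)=(1-i/\sqrt N)^+$ for $i\ge0$, and $c(-1)=1$. Let $\chi(i)=\sum_{j=0}^{i-1}c(j)$, so that $0\le\chi\le2\sqrt N$. The process $\tilde K=K+\chi(I)$ jumps by $c(I)$ at a completion and by $1-c(I-1)$ at a start, where $I$ is evaluated just before the jump. Hence $d\tilde K=\kappa\,dt+d\tilde M$, where $\tilde M$ is a martingale of the kind allowed in Lemma~\ref{lem:noise} and
\[
\kappa=c(I)\mu+\big(1-c(I-1)\big)(\lambda+r).
\]
Since $r\ge0$ and $c(I-1)\le c(I)+1/\sqrt N$,
\[
\lambda-\kappa\le c(I)(\lambda-\mu)+\lambda/\sqrt N\le w+\sqrt N .
\]
Let $\phi$ be $g$ or $\bG$. Both have integral one and bounded variation. Therefore
\[
\lambda-\phi*dK=\phi*(\lambda-\kappa)-\phi*d\tilde M+d\phi*\chi(I)\le\phi*w+\cO_4(\sqrt N).
\]
By~\eqref{eq:convG}, $\lambda-\mu=\lambda-g*dK-\Xi_2$ and $I=N\eps+\lambda-\bG*dK-\Xi_1$. Both claims follow.
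\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L4}]
By the two lemmas, it suffices to show that $a:=\|w\|_4\le C\sqrt N$. Note that $a\le\lambda<\infty$. Suppose that $a/\sqrt N\to\infty$ along some sequence of systems with $\omega\le1$. Below, $o(\cdot)$ refers to this sequence.

\emph{Step 1: $w$ is almost constant locally.} Write $w\le g*w+\zeta$, with $\zeta\ge0$ and $\|\zeta\|_4\le C\sqrt N=o(a)$. By Jensen's inequality,
\[
w^4\le(g*w)^4+4\zeta(g*w+\zeta)^3\le g*w^4+4\zeta(g*w+\zeta)^3 .
\]
By H\"older's inequality, the last term has mean $o(a^4)$. So $\E(w^4-g*w^4)^+=o(a^4)$. Stationarity gives $\E(w^4-g*w^4)=0$, and hence $\E|w^4-g*w^4|=o(a^4)$. Lemma~\ref{lem:CD} now shows that $\E|w(0)^4-w(-s)^4|=o(a^4)$ for each fixed $s\ge0$. Since $|u^3-v^3|^{4/3}\le|u^4-v^4|$ for $u,v\ge0$, we obtain
\begin{equation}\label{eq:slow}
\|w(0)^3-w(-s)^3\|_{4/3}=o(a^3).
\end{equation}

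\emph{Step 2: $w$ is almost orthogonal to the past of $I$.} By Lemma~\ref{lem:onesided}, $\|I\|_4\le a+C\sqrt N\le2a$ eventually. By the definition of $w$, we have $\E[w^3I]\le\sqrt N\,a^3$. With~\eqref{eq:slow}, this gives
\[
\E[w(0)^3I(-s)]\le\E[w(-s)^3I(-s)]+o(a^4)=o(a^4)
\]
for each $s$. The left side is also at most $2a^4$, uniformly in $s$.

\emph{Step 3: contradiction.} Lemma~\ref{lem:linear} gives $w\le|y|\le|k_G|*I+\cO_4(\sqrt N)$. Multiply by $w^3$ and take expectations:
\[
a^4\le\int\E[w(0)^3I(-s)]\,|k_G|(ds)+C\sqrt N\,a^3 .
\]
By Step 2 and dominated convergence, the right side is $o(a^4)$. This is impossible.
\end{proof}

\subsection{Orbit increments and remaining work.}
Put $Y=V-\lambda m_2/2$.

\begin{lemma}\label{lem:incr}
\begin{enumerate}[\normalfont(i)]
\item $\big\|\sup_{0\le t\le1}|Q(t)-Q(0)|\big\|_4\le C\sqrt N$. In particular, Lemma~\ref{lem:retrial} holds with $\Delta=C\sqrt N$.
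\item $\E Y=\E Q$ and $\|Y-Q\|_2\le C\sqrt N$. The variables $(Y-Q)^2/N$ are uniformly integrable over all systems with $\omega\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $d(D-A)=y\,dt+dM_D-dM_A$. By BDG and Proposition~\ref{prop:L4}, the oscillation $J$ of $D-A$ on $[0,1]$ satisfies $\|J\|_4\le C\sqrt N$. While $I>0$, every arrival starts service. Looking back to the last time at which $I$ was zero, or to time $0$, we get $\sup_{[0,1]}I\le I(0)+1+J$. The claim follows from $dQ=dA-dD+dI$.

(ii) Taking expectations in~\eqref{eq:res} gives $\E Y=\E Q$. By~\eqref{eq:res} and~\eqref{eq:dK},
\[
Y-Q=\Gamma*y+\Gamma*dM_D-d\Gamma*I+\Xi_5 .
\]
The first three terms are $\cO_4(\sqrt N)$, by Proposition~\ref{prop:L4} and Lemma~\ref{lem:noise}. For $b>0$, split $\Xi_5$ into two centered sums, formed from $(S_s-(t-s))^+\one_{\{S_s\le b\}}$ and from $(S_s-(t-s))^+\one_{\{S_s>b\}}$. The first involves only starts in $[t-b,t]$ and has summands bounded by $b$. By BDG and~\eqref{eq:counts}, its $L^4$ norm is at most $C_b\sqrt N$. The second has variance at most $\lambda\,\E[S^3;S>b]/3$. Since $\E S^3<\infty$ and $b$ is arbitrary, both remaining claims follow.
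\end{proof}

\subsection{The mean orbit size.}
\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Part (i) is contained in~\eqref{eq:means} and Proposition~\ref{prop:L4}. Interpolating between its two statements gives
\begin{equation}\label{eq:I2}
\|I\|_2\le\|I\|_1^{1/3}\|I\|_4^{2/3}\le C\omega^{1/3}\sqrt N,\qquad\text{so}\qquad \E|Iy|+\E[I|Y-Q|]\le C\omega^{1/3}N .
\end{equation}
Taking expectations in~\eqref{eq:psi} gives $\E[Ir]=\lambda+\E[Iy]$. Hence $|\E[Ir]-N|\le C\omega^{1/3}N$. By Lemmas~\ref{lem:retrial} and~\ref{lem:incr}(i),
\[
\E[I|r-\theta Q|]\le\eta\,\E[IQ]+C\omega^{1/3}\sqrt N\,(\sqrt N+1/\eta).
\]
Note that $\E[IQ]\le N\,\E Q$ is finite. The choice $\eta=\min(1,\theta/2)$ shows that $\E[IQ]\le CN$. The choice $\eta=\omega^{1/6}$ then gives
\begin{equation}\label{eq:IQ}
\E[I|r-\theta Q|]\le C\omega^{1/6}N,\qquad |\E[IY]-N/\theta|\le C\omega^{1/6}N .
\end{equation}

By~\eqref{eq:V},
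\[
Y(1)^2-Y(0)^2=2\int_0^1Y(I-N\eps)\,ds+2\int_0^1Y(s-)\,dM(s)+[M](1).
\]
We check that the stochastic integral is integrable with mean zero. Split $Y(s-)$ into $Y(0)$ and $Y(s-)-Y(0)$. Given $\mathcal G_0$, the count $K(0,1]$ is at most $2N$ plus a variable dominated by a Poisson variable of mean $HN$. So $\E[M(1)^2\mid\mathcal G_0]\le CN$, and $Y(0)M(1)$ is integrable with mean zero. The other part is a martingale by BDG, because $\sup_{s\le1}|Y(s)-Y(0)|$ is in $L^2$.

Thus $Y(1)^2-Y(0)^2$ is integrable. An integrable difference of two variables with the same law has mean zero, as one sees by truncating both. Since $\E[M](1)=\lambda m_2$ and $\E Y=\E Q$, we obtain
\[
N\eps\,\E Q=\lambda m_2/2+\E[IY].
\]
Divide by $N$, and use~\eqref{eq:IQ} and $\eps\le\omega$.
\end{proof}

\section{Proof of process-level limit.}\label{sec:process}
Let $\omega\to0$ and put $T=\omega^{-2}$. Then $T\to\infty$ and $NT=\eps^{-2}$. The main ingredient is the following averaging principle, which is the counterpart of the estimate for the idleness integral in~\cite{ZBM}.

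\begin{prop}\label{prop:idle}
For every $t\ge0$, the following limits hold in $L^1$:
\[
\eps^2\int_0^{Tt}IQ\,ds\to\frac t\theta,\qquad \eps^2K(0,Tt]\to t,\qquad \eps^2\int_0^{Tt}(\lambda+r)\one_{\{I>0\}}\,ds\to t .
\]
\end{prop}

It is proved in Section~\ref{sec:idle}. All three processes are nondecreasing and have continuous limits. So they also converge in probability, uniformly on compact intervals.

\begin{proof}[Proof of Proposition~\ref{prop:sde}]
Put $\tilde W(t)=W(t)-t/\sqrt{m_2}$. Equation~\eqref{eq:Z} says that $Z/m_2$ solves the squared Bessel equation of dimension $1+2/(\theta m_2)$, driven by $\tilde W$. By Girsanov's theorem, $\tilde W$ is a Brownian motion under a measure that is equivalent to $\PP$ on each compact time interval. The squared Bessel equation has a pathwise unique strong solution, and in dimension greater than one its square root solves the Bessel equation~\cite[Chapter XI, \S1]{RY99}. This gives uniqueness in law and the equation for $X$.

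The process $X$ is a regular diffusion, and it spends no time at $0$. Its scale function is unbounded at infinity, and its speed density is proportional to $x^{2/(\theta m_2)}e^{-2x/m_2}$. So it is positive recurrent, and its unique stationary law is the normalized speed measure $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Put $\hat Y(t)=\eps Y(Tt)$ and $\hat M(t)=\eps M(Tt)$. Let $\hat W=\int\mathrm{sgn}(\hat Y(s-))\,d\hat M(s)$, with $\mathrm{sgn}(0)=1$. This martingale has the same brackets as $\hat M$.

\paragraph{The martingale.}
By~\eqref{eq:bracket} and Proposition~\ref{prop:idle}, $\langle\hat M\rangle(t)\to m_2t$ in probability. Number the services begun after time $0$ in the order in which they start. Their lengths $S_1,S_2,\dots$ are i.i.d., and
\[
[\hat M](t)=\eps^2\Big(A(0,Tt]+\sum_{i\le K(0,Tt]}(S_i-1)^2+2\,{\sum}'(S_i-1)\Big).
\]
The primed sum runs over the customers served at their first attempt in $(0,Tt]$. It has mean zero and variance at most $Ct\eps^{-2}$. By the law of large numbers and Proposition~\ref{prop:idle}, $[\hat M](t)\to m_2t$ in probability. Moreover, for every $\eta>0$,
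\[
\E\max_{i\le K(0,Tt]}(\eps S_i)^2\le\eta^2+t\,\E[S^2;S>\eta/\eps].
\]
So the largest jump of $\hat W$ on $[0,t]$ tends to zero in $L^2$. By the martingale central limit theorem~\cite[Theorem 7.1.4]{EK86}, $\hat W$ converges weakly to $\sqrt{m_2}\,W$.

\paragraph{The equation for the square.}
By~\eqref{eq:V} and It\^o's formula,
\[
\hat Y(t)^2=\hat Y(0)^2+2\eps^2\int_0^{Tt}IY\,ds-2\int_0^t\hat Y\,ds+2\int_0^t|\hat Y(s-)|\,d\hat W(s)+[\hat M](t).
\]
By~\eqref{eq:I2}, we may replace $IY$ by $IQ$ in the first integral. Since $Q\ge0$, Lemma~\ref{lem:incr}(ii) gives $\E\hat Y^-\le C\omega$, so we may replace $\hat Y$ by $|\hat Y|$ in the second. Proposition~\ref{prop:idle} now yields
\begin{equation}\label{eq:prelimit}
\hat Y(t)^2=\hat Y(0)^2+\Big(m_2+\frac2\theta\Big)t-2\int_0^t|\hat Y|\,ds+2\int_0^t|\hat Y(s-)|\,d\hat W(s)+e(t),
\end{equation}
where $e\to0$ in probability, uniformly on compact intervals.

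\paragraph{Tightness and identification.}
By Theorem~\ref{thm:mean} and Lemma~\ref{lem:incr}(ii), $\E|\hat Y(0)|\le C$. By~\eqref{eq:V},
\[
\sup_{s\le t}|\hat Y(s)|\le|\hat Y(0)|+t+\sup_{s\le t}|\hat M(s)|+\eps\int_0^{Tt}I\,ds,
\]
and the last term has mean $t$. So the supremum is tight. It follows that the predictable bracket $\int\hat Y^2\,d\langle\hat M\rangle$ of the stochastic integral in~\eqref{eq:prelimit} is $C$-tight, that is, tight with continuous limit points. By~\cite[Theorem VI.4.13]{JS03} the integral is tight, and it is $C$-tight because its jumps vanish. Hence $\hat Y^2$ is $C$-tight.

Consider a subsequence along which $(\hat Y^2,\hat W)$ converges weakly to $(Z,\sqrt{m_2}\,W)$. We have $\E[\hat W](t)\le m_2t$. This has two consequences. First, the martingale property passes to the limit, so $W$ is a Brownian motion in the filtration of $(Z,W)$. Second, the stochastic integrals converge jointly with $(\hat Y^2,\hat W)$, by~\cite[Theorem 2.2]{KP91}. So $Z$ solves~\eqref{eq:Z}. It is stationary because $\hat Y^2$ is, and Proposition~\ref{prop:sde} determines its law. Thus $|\hat Y|$ converges weakly to $X$ along the whole sequence.

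\paragraph{From $Y$ to $Q$.}
Let $U$ be either $|Y(0)-Q(0)|$ or $\sup_{0\le s\le1}|Q(s)-Q(0)|$. By Lemma~\ref{lem:incr}, $U^2/N$ is uniformly integrable. So, for every $\eta>0$,
\[
T\,\PP(\eps U>\eta)=\omega^{-2}\,\PP\big(U/\sqrt N>\eta/\omega\big)\to0 .
\]
Apply stationarity and a union bound to the grid points $j/T$ in a compact interval. With probability tending to one, $\eps Q(T\cdot)$ is within $\eta$ of $|\hat Y|$ at all these points, and moves by at most $\eta$ from each of them until the next. The mesh $1/T$ tends to zero and $|\hat Y|$ is $C$-tight. Therefore $\eps Q(T\cdot)-|\hat Y|\to0$ in probability, uniformly on compact intervals.
\end{proof}

\section{Proofs of Proposition~\ref{prop:idle} and Corollary~\ref{cor:block}.}\label{sec:idle}

\begin{proof}[Proof of Proposition~\ref{prop:idle}]
All limits in this proof are in $L^1$. We have $\eps^2A(0,Tt]\to t$. By Theorem~\ref{thm:mean}, $\eps^2\E Q\to0$ and $\eps^2\E I\to0$. So~\eqref{eq:flow} gives $\eps^2K(0,Tt]\to t$ and $\eps^2D(0,Tt]\to t$. Each of these counts differs from its compensator by a variable with mean zero and variance $\lambda Tt\le t\eps^{-2}$. This proves the last two claims, and also shows that $\eps^2\int_0^{Tt}\mu\,ds\to t$.

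For the first claim, recall that $\eps^2=1/(NT)$ and rearrange~\eqref{eq:psi}:
\[
\eps^2\int_0^{Tt}Ir\,ds=\eps^2\int_0^{Tt}\mu\,ds+\eps^2\int_0^{Tt}Iy\,ds-\eps^2\big(\psi(I(Tt))-\psi(I(0))\big)+\eps^2M_\psi(Tt).
\]
The second term on the right has $L^1$ norm at most $C\omega^{1/3}t$, by~\eqref{eq:I2}. The third has $L^1$ norm at most $C/T$, because $\E\psi(I)\le\E I^2\le CN$. For the fourth, note that in steady state $I$ jumps from $i$ to $i+1$ as often as from $i+1$ to $i$. Therefore
\[
\E[I^2(\lambda+r)]=\E[(I+1)^2\mu]\le HN\,\E(I+1)^2\le CN^2,
\]
and $\|\eps^2M_\psi(Tt)\|_2\le C\sqrt{t/T}$. It follows that $\eps^2\int_0^{Tt}Ir\,ds\to t$. By~\eqref{eq:IQ}, replacing $r$ by $\theta Q$ changes this quantity by at most $C\omega^{1/6}t$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
If $N\eps\to0$, then $1-p\le\E I\to0$, which is the claim for $\beta=0$.

Let $N\eps\to\beta\in(0,\infty)$, and consider the random measures
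\[
N^{-1}\big(\lambda+\theta Q(Ts)\big)\one_{\{I(Ts)>0\}}\,ds,\qquad s\in[0,1].
\]
By Proposition~\ref{prop:idle}, \eqref{eq:IQ} and $\one_{\{I>0\}}\le I$, they converge weakly to Lebesgue measure, in probability. By Theorem~\ref{thm:process}, the process $N/(\lambda+\theta Q(T\cdot))$ converges weakly in the uniform topology to the continuous process $\beta/(\beta+\theta X)$. Integrating this process against these measures shows that $\int_0^1\one_{\{I(Ts)>0\}}\,ds$ converges in distribution to $\int_0^1\beta/(\beta+\theta X(s))\,ds$. The variables are bounded, so their means converge.

Finally, let $N\eps\to\infty$. By~\eqref{eq:means},
\[
\lambda p+\E[r\one_{\{I=0\}}]=\theta\,\E Q .
\]
Hence $p\le C/(\lambda\eps)\to0$. Since $r\le HQ$ and $\eps Q$ is uniformly integrable, $\eps\,\E[r\one_{\{I=0\}}]\to0$. Thus $\lambda\eps p\to\theta(m_2/2+1/\theta)$, as claimed.
\end{proof}

\appendix
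\section{Useful facts about convolutions.}

\begin{lemma}\label{lem:wiener}
Let $P$ be a law on $(0,\infty)$ with density $q$, tail $\bar P$ and mean $1/\alpha$. There is a finite signed measure $\nu$ on $[0,\infty)$, of total mass one, such that $\nu*(\delta_0-q+\alpha\bar P)=\delta_0$. If $P$ has a finite second moment, then $\int s\,|\nu|(ds)<\infty$.
\end{lemma}
\begin{proof}
We use the Paley--Wiener theorem and Gelfand's weighted version of it~\cite[Chapter 2, Section 4]{GLS90}. They state the following. If $k\in L^1[0,\infty)$ and its Laplace transform satisfies $1+\hat k(z)\ne0$ for $\mathrm{Re}\,z\ge0$, then $\delta_0+k$ has a convolution inverse $\delta_0+k'$ with $k'\in L^1[0,\infty)$. If also $\int s|k(s)|\,ds<\infty$, then the same is true of $k'$.

Take $k=\alpha\bar P-q$. Then $1+\hat k(0)=1$, and $1+\hat k(z)=(1-\hat q(z))(1+\alpha/z)$ for $z\ne0$. Neither factor vanishes when $\mathrm{Re}\,z\ge0$ and $z\neq0$, since $|\hat q(z)|<1$ there. The total mass of the inverse is $1/(1+\hat k(0))=1$.
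\end{proof}

The next lemma is an approximate form of the Choquet--Deny theorem~\cite{CD60}, with the usual total-variation proof.

\begin{lemma}\label{lem:CD}
For every $s\ge0$ and $\gamma>0$ there is an integer $n$, depending only on $s$, $\gamma$ and $G$, such that every nonnegative integrable stationary process $U$ satisfies
\[
\E|U(0)-U(-s)|\le2n\,\E|U-g*U|+\gamma\,\E U .
\]
\end{lemma}
\begin{proof}
Let $g_n$ be the $n$-fold convolution of $g$. The density $g$ is bounded and has finite variance. By the local limit theorem~\cite[Section XV.5]{Fe71} and Scheff\'e's lemma, the standardized $g_n$ converges in $L^1$ to the normal density. So $\|g_n-\delta_s*g_n\|_{L^1}\le\gamma$ for large $n$. Now write
\[
U(0)-U(-s)=(U-g_n*U)(0)+(g_n-\delta_s*g_n)*U(0)-(U-g_n*U)(-s).
\]
By telescoping and stationarity, the first and last terms each have $L^1$ norm at most $n\,\E|U-g*U|$. The middle term has $L^1$ norm at most $\gamma\,\E U$.
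\end{proof}

\end{document}
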